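\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Borel Subgroups and Idempotent Measures\\ in NIP Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\M{\mathbb{M}}
\def\T{\mathbb{T}}
\def\Q{\mathbb{Q}_p}
\def\EE{\mathbb{E}^*}
\def\ext{\mathrm{ext}}
\def\fs{\mathrm{fs}}
\def\tp{\mathrm{tp}}
\def\cl{\mathrm{cl}}
\def\Stab{\mathrm{Stab}}
\def\St{\mathrm{St}}
\def\vc{\mathrm{vc}}
\def\Pat{\mathrm{Pat}}
\def\SL{\mathrm{SL}}
\def\eps{\varepsilon}
\def\sd{\mathbin{\triangle}}

\newtheorem{dfn}{Definition}[subsection]
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{Ques}{Question}
\newtheorem*{Example}{Example}
\newtheorem{thm}{Theorem}
\newtheorem{fct}[dfn]{Fact}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{pro}[dfn]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a group definable in an arbitrary NIP theory, and $M$ any model. We prove that the Ellis group of $S_G(M^\ext)$ is a continuous quotient of $B/B^{00}$ for a type-definable, definably amenable subgroup $B$ of $G$. If the theory has definable Skolem functions, $B$ can be chosen so that the Ellis group is isomorphic to $B/B^{00}$. Thus the formula found by Bao and Yao for $p$-adic algebraic groups holds in a form that needs no field and no Lie structure.

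By the same method we show that a generically stable measure on $G$ is idempotent if and only if it is the invariant measure of a type-definable fsg subgroup. This solves, for all NIP groups, a problem of Chernikov, Gannon and Krupi\'nski.
\end{abstract}

\section{Introduction}

Newelski \cite{N} attached to a definable group $G$ and a model $M$ the Ellis group of the flow $S_G(M^\ext)$, and proposed that under NIP it should be $G/G^{00}$. Chernikov and Simon \cite{CS} proved this for definably amenable groups. In general it fails, as was first seen for $\SL(2,\mathbb R)$ in \cite{GPP}, and then for other real groups in \cite{J} and for $\SL(2,\Q)$ in \cite{PPY}.

The counterexamples suggest a correction. Bao and Yao \cite{BY} considered a $p$-adic algebraic group with an Iwasawa decomposition $G=KB$, and identified its Ellis group over every model with $B/B^{00}$, where $B$ is the Borel subgroup. Yao and Zhang \cite{YZ} extended this to all groups definable over $\Q$ or over an $o$-minimal expansion of $\mathbb R$, with $B$ a definably amenable component. These proofs take $B$ from the structure theory of algebraic and Lie groups. For a general NIP group it is known that the Ellis group is a compact Hausdorff group \cite{CGK,BZ}, but no subgroup that could play the role of $B$ has been available. We construct one.

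\begin{ThmA}
Let $G$ be a group definable in a model $M$ of an NIP theory $\T$, and $E$ the Ellis group of $S_G(M^\ext)$. There are a type-definable, definably amenable subgroup $B$ of $G$ and a continuous epimorphism $B/B^{00}\to E$ which commutes with the natural maps to $G/G^{00}$. In particular $G=B\,G^{00}$.

If $\T$ has definable Skolem functions, then $B$ can be chosen so that $B/B^{00}\to E$ is an isomorphism of topological groups.
\end{ThmA}

The other factor $K$ of an Iwasawa decomposition enters \cite{BY} as an fsg group. In a locally compact group, compact subgroups correspond to idempotent probability measures. Chernikov, Gannon and Krupi\'nski \cite{CGK} asked whether, in the same way, every idempotent generically stable measure comes from a type-definable fsg subgroup. This is known for stable groups \cite{CG} and for abelian groups \cite{CGK}, and for types it is also known in rosy theories \cite{CGK}. We prove it for all NIP groups.

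\begin{ThmB}
Let $\mu$ be a generically stable measure on an NIP group $G$. Then $\mu*\mu=\mu$ if and only if $\mu$ concentrates on its stabilizer. The map $\mu\mapsto\Stab(\mu)$ is a bijection from the idempotent generically stable measures onto the type-definable fsg subgroups of $G$.
\end{ThmB}

Both theorems come from one observation. Form a long product of independent elements, and divide its partial products into two interleaved families. Remember each family only up to left translation. Then the two families carry very little information about how they were fitted together. We prove this by an induction which roughly halves the number of alternations at each step. Its first nontrivial case is a weight argument of the kind used for abelian groups in \cite{CGK}. We also use the Haar measure of the Ellis group, following \cite{CGK}, and averages of indiscernible segments, following \cite{HPS}.

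Unlike the groups in \cite{BY,YZ}, our $B$ is only type-definable, and it may need parameters outside $M$. We also leave open the following.

\begin{Ques}
Can the map in Theorem A be made an isomorphism without definable Skolem functions?
\end{Ques}

The rest of this introduction collects the facts we use. Section 2.1 contains the interleaving argument, and Section 2.2 proves Theorem B. In Section 2.3 we lift the Ellis group to elements of $G$, and in Section 2.4 we prove Theorem A.

\subsection{Notations}

Throughout, $\T$ is a complete NIP theory with monster model $\M$, and $M,N$ are small submodels. After naming parameters, $G=G(\M)$ is defined over $\emptyset$. We refer to \cite{S} for background.

The letter $\varphi$ always denotes a formula $\varphi(x,z)$ without parameters, with $x$ ranging over $G$, whose family of \emph{instances} $\varphi(\M,b)$ is closed under left translation. Any finitely many uniformly definable families of subsets of $G$ are contained in one such family. We write $\vc(\varphi)$ for its VC-dimension.

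A type-definable group $P$ has a smallest type-definable subgroup $P^{00}$ of bounded index. Bounded quotients of $P$ carry the logic topology. A homomorphism from $P$ to a compact group is \emph{continuous} if it factors continuously through $P/P^{00}$. A global Keisler measure \emph{concentrates on} $P$ if it gives measure $1$ to every definable superset of $P$. We call $P$ \emph{definably amenable} if some such measure is left $P$-invariant, and \emph{fsg} if some such invariant measure is generically stable. For definable groups the latter agrees with the usual definition \cite{HPS}.

\subsection{Definable topological dynamics}

We identify $S_G(M^\ext)$ with the space $S_G^\fs(M)$ of global types in $G$ which are finitely satisfiable in $M$. For such types, $p\otimes q=\tp(a,b/\M)$ and $p*q=\tp(ab/\M)$, where $b\models q$ and $a\models p|\M b$. Both operations are associative and continuous in $p$. If $N\succ M$ is $|M|^+$-saturated, restriction embeds $S_G^\fs(M)$ as a closed subspace of $S_G(N)$.

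For a subgroup $\Gamma\leq G(M)$, let $S_\Gamma$ be the closure of $\Gamma$ in $S_G^\fs(M)$. It is a subsemigroup, and by NIP it is a tame $\Gamma$-flow. Choose a minimal left ideal $I$ of $S_\Gamma$ and an idempotent $u\in I$. The group $E=u*I$ is the \emph{Ellis group} of $\Gamma$. For $\Gamma=G(M)$ it is the Ellis group of $S_G(M^\ext)$. We write products in $E$ by juxtaposition, and $\cl(E)$ for the closure of $E$ in $S_\Gamma$.

\begin{fct}\label{tau}
With the $\tau$-topology, $E$ is a compact Hausdorff topological group. The retraction $\pi:\cl(E)\to E$, $p\mapsto u*p$, is continuous.
\end{fct}

The first statement holds for every minimal tame flow \cite[Theorem 11.7]{BZ}; for countable NIP groups see \cite{CGK}. The second follows from the first, because a net in $E$ converging to $p\in\cl(E)$ converges to $u*p$ in the $\tau$-topology (see e.g.\ \cite[Lemma 3.20]{KP}). From now on $E$ carries the $\tau$-topology.

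\subsection{Keisler measures in NIP theories}

A finite tuple is a \emph{$(\psi,\eps)$-approximation} of a measure $\mu$ if its empirical measure is within $\eps$ of $\mu$ on every instance of the formula $\psi(x,z)$.

\begin{fct}[{\cite{HPS}, \cite[Chapters 6 and 7]{S}}]\label{gs}
\begin{enumerate}
\item[(i)] A global measure $\mu$ is generically stable over $M$ iff it has a $(\psi,\eps)$-approximation in $M$ for all $\psi$ and $\eps>0$. The length of the approximation can be taken to depend only on $\psi$ and $\eps$.
\item[(ii)] Such a $\mu$ is definable over $M$. For all $\psi,\eps$ there is an $M$-formula $\theta(x_1,\dots,x_n)$ with $\mu^{(n)}(\theta)>1-\eps$, all of whose realizations are $(\psi,\eps)$-approximations.
\item[(iii)] Generically stable measures are closed under definable images and under $\otimes$, which is associative and commutative on them.
\item[(iv)] For each $\psi$ there are $\delta_n\to0$ such that for all $a_1,\dots,a_n$,
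\[
2^{-n}\sum_{\eta\in\{\pm1\}^n}\ \sup_b\frac1n\Big|\sum_i\eta_i\,\psi(a_i,b)\Big|\leq\delta_n .
\]
\end{enumerate}
\end{fct}

Here and below we identify a formula with its indicator function.

\begin{fct}[\cite{HP,CG}]\label{borel}
Let $\theta(x,y)$ be a formula over $\M$, and $m$ a regular Borel probability measure on $S_y(\M)$. For each global type $r(x)$ finitely satisfiable in $M$, the set $\{p:\theta\in r\otimes p\}$ is Borel. Its $m$-measure is a continuous function of $r$.
\end{fct}

Let $\nu$ be a generically stable measure on $G$. With $X$ ranging over the instances of $\varphi$, put
\[
e_\varphi(y)=\sup_X|\nu(y^{-1}X)-\nu(X)|,\qquad d_\varphi(y)=\sup_X\nu(y^{-1}X\sd X).
\]
Let $\Stab(\nu)$ be the common zero set of the $e_\varphi$, and $\St(\nu)$ that of the $d_\varphi$. Note that
\begin{equation}\label{two}
\text{if $\bar a$ and $y\bar a$ are both $(\varphi,\eps)$-approximations of $\nu$, then } e_\varphi(y)\leq2\eps .
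\end{equation}

\begin{lem}\label{stab}
The groups $\St(\nu)\leq\Stab(\nu)$ are type-definable, and the first is normal of bounded index in the second. The sets $\{d_\varphi<\eps\}$ form a basis at the identity of the quotient. Every type in the support of $\nu$ is fixed by $\St(\nu)$.
\end{lem}
\begin{proof}
As $\nu$ is definable, $e_\varphi$ and $d_\varphi$ are continuous functions of the type of $y$ over a small model. The group $\St(\nu)$ is the kernel of the action of $\Stab(\nu)$ on the measure algebra of $\nu$. This algebra has bounded size, because by Fact \ref{gs}(i) the instances of each $\varphi$ form a totally bounded subset of it. The claim about the basis follows by compactness. A type in the support contains no set $y^{-1}X\sd X$ with $y\in\St(\nu)$.
\end{proof}

\begin{lem}\label{limit}
Let $(\nu_\xi)$ be a small family of measures generically stable over $N$, and $\mathcal U$ an ultrafilter on its index set. There is a generically stable measure $\nu'$ such that for every formula $\psi(x,z)$ over $N$,
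\[
\sup_b\nu'(\psi(x,b))\leq\lim_{\mathcal U}\,\sup_b\nu_\xi(\psi(x,b)).
\]
\end{lem}
\begin{proof}
Embed $N^{\mathcal U}$ in $\M$ over $N$. Choose $(\psi,\eps)$-approximations of the $\nu_\xi$ in $N$, all of the same length, and take their ultraproduct. Inequalities between empirical measures which hold on all instances are first-order. So as $\eps\to0$ and $\psi$ grows, the empirical measures of these ultraproducts converge, uniformly on the instances of each formula. The limit $\nu'$ satisfies the inequality, and is generically stable by Fact \ref{gs}(i).
\end{proof}

\section{Main Results}

\subsection{Paths and interleaving}

Let $J=\{j_0<\dots<j_n\}$ be a linear order and $(v_j)_{j\in J}$ a tuple from $G$. We call the $v_j$ the \emph{vertices}, and $w_i=v_{j_{i-1}}^{-1}v_{j_i}$ the \emph{increments}. For $A\subseteq J$ put
\[
D_A=(v_a^{-1}v_{a'})_{a,a'\in A}.
\]
Thus $D_A$ records $(v_a)_{a\in A}$ up to left translation. For disjoint $A,C\subseteq J$, a \emph{block} is a maximal convex subset of $A\cup C$ contained in $A$ or in $C$.

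\begin{lem}\label{half}
Suppose that $(A,C)$ has $c\geq3$ blocks, at most half of them in $A$. Some linear order contains $C$ and disjoint copies $A_1,A_2,\dots$ of $A$ such that:
\begin{enumerate}
\item[(a)] each pair $(A_i,C)$ has the order type of $(A,C)$;
\item[(b)] the order type of $(A_{i_1},\dots,A_{i_n})$ is the same for all $i_1<\dots<i_n$;
\item[(c)] for $1<i\leq n$, the pair $(A_1\cup\dots\cup A_{i-1},\ A_i\cup\dots\cup A_n)$ has fewer than $c$ blocks.
\end{enumerate}
\end{lem}
\begin{proof}
Let $A$ have $b$ blocks. Replace each by a row of copies of itself, one for each $A_i$. Arrange the copies by increasing $i$ in the first, third, \dots\ rows, and by decreasing $i$ in the other rows. Then (a) and (b) are clear. In (c), call the two sets old and new. The rows read
\[
\text{old, new}\ \mid\ \text{new, old}\ \mid\ \text{old, new}\ \mid\ \cdots,
\]
so there are $b+1\leq c/2+1<c$ blocks.
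\end{proof}

Let $E$ be as in Section 1.2, let $N\succ M$, and let $\kappa:J\to E$ be a map, whose values we call \emph{labels}. We call $(v_j)$ a \emph{$\kappa$-path over $N$} if its increments realize
\[
(l_1\otimes\dots\otimes l_n)|N,\qquad\text{where } l_i=\kappa(j_{i-1})^{-1}\kappa(j_i).
\]
By associativity, a subtuple of a path is a path for the restricted labels. So by compactness there are paths indexed by any small labelled linear order. Multiplying all labels on the left by a constant does not change the notion.

\begin{pro}\label{labels}
Let $A,C\subseteq J$ be disjoint. The type of $(D_A,D_C)$ over $N$ does not change if the labels on $A$ are multiplied on the left by a constant $k\in E$.
\end{pro}
\begin{proof}
We may assume that $J=A\cup C$ is finite, and we induct on the number $c$ of blocks. If $c\leq2$, the change affects only the increment joining the two blocks, and $(D_A,D_C)$ does not involve it.

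Let $c\geq3$. Multiplying the labels on $A$ by $k$ is equivalent to multiplying those on $C$ by $k^{-1}$, so we may assume that at most half of the blocks are in $A$. Take the order given by Lemma \ref{half}. Keep the labels on $C$, and give $A_i$ the labels of $A$ multiplied on the left by some $k_i\in E$.

We claim that the type of $(D_{A_1},\dots,D_{A_n})$ over $N$ does not depend on the $k_i$. By (c) and induction, multiplying $k_i,\dots,k_n$ on the left by one constant preserves the type of
\[
(D_{A_1\cup\dots\cup A_{i-1}},\ D_{A_i\cup\dots\cup A_n}),
\]
and hence that of $(D_{A_1},\dots,D_{A_n})$. This is also true for $i=1$. Such moves connect any two choices of $k_1,\dots,k_n$, which proves the claim.

If all $k_i=u$, the sequence $(D_{A_i})_i$ is indiscernible over $N$ by (b). So it is indiscernible for every choice of the $k_i$. Take $k_i=u$ for even $i$ and $k_i=k$ for odd $i$. By (a), $\tp(D_{A_i},D_C/N)$ alternates between the two types that we are comparing. By NIP they are equal.
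\end{proof}

\subsection{Idempotent generically stable measures}

In this section $\mu$ is a generically stable measure on $G$ with $\mu*\mu=\mu$, where $\mu*\mu$ is the image of $\mu\otimes\mu$ under multiplication. For a linear order $J$ with $n+1$ elements we give the increments the law $\mu^{(n)}$, and write $\mu_J$ for the resulting law of $D_J$. It is generically stable by Fact \ref{gs}(iii). By idempotence, the marginal law of $D_A$ is $\mu_A$ for every $A\subseteq J$.

\begin{pro}\label{indep}
If $A,C\subseteq J$ are disjoint, the law of $(D_A,D_C)$ is $\mu_A\otimes\mu_C$.
\end{pro}
\begin{proof}
We induct on the number $c$ of blocks. If $c\leq2$, then $D_A$ and $D_C$ are functions of disjoint sets of increments. Let $c\geq3$. As $\otimes$ is commutative, we may assume that at most half of the blocks are in $A$. Take $A_1,A_2,\dots$ from Lemma \ref{half}. By (c) and induction, $(D_{A_1},\dots,D_{A_n})$ has law $\mu_A^{(n)}$.

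Fix a formula $\psi(x,z)$ and $\eps>0$, and take $n$ and $\theta$ from Fact \ref{gs}(ii) for $\mu_A$. With probability greater than $1-\eps$,
\[
\Big|\frac1n\sum_{i\leq n}\psi(D_{A_i},D_C)-\mu_A\big(\psi(x,D_C)\big)\Big|\leq\eps .
\]
By (a), each $(D_{A_i},D_C)$ has the law of $(D_A,D_C)$. Integrating, we see that the probability of $\psi(D_A,D_C)$ is within $2\eps$ of $(\mu_A\otimes\mu_C)(\psi)$.
\end{proof}

\begin{lem}\label{trans}
The measure $\mu$ is invariant under inversion, and the map $(g,x)\mapsto(g,gx)$ preserves $\mu\otimes\mu$.
\end{lem}
\begin{proof}
Let $(w_1,w_2)$ have law $\mu\otimes\mu$, and fix a formula $\psi(x,y)$ over $\M$. Let $\alpha$ be the probability of $\psi(w_1,w_1w_2)$, and $\beta$ that of $\psi(w_1^{-1},w_2)$. It is enough to show that $\alpha=\beta$. Indeed, the first marginals then give invariance under inversion, and the second claim follows.

Let $A=\{a_1,\dots,a_n\}$ and $C=\{c_1,\dots,c_n,e\}$. For $\eta\in\{\pm1\}^n$, order $A\cup C$ by
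\[
\{a_1,c_1\}<\dots<\{a_n,c_n\}<e,
\]
with $a_i<c_i$ if $\eta_i=1$ and $c_i<a_i$ if $\eta_i=-1$. Put
\[
Y_i=\psi(v_{a_i}^{-1}v_{c_i},\ v_{a_i}^{-1}v_e).
\]
The expectation of $Y_i$ is $\alpha$ if $\eta_i=1$ and $\beta$ if $\eta_i=-1$. So the expectation of $\frac1n\sum_i\eta_iY_i$, averaged over $\eta$, is $(\alpha-\beta)/2$.

Now put $g=v_{a_1}^{-1}v_{c_1}$ and $z_i=(v_{a_i}^{-1}v_{a_1},\,v_{c_1}^{-1}v_{c_i},\,v_{c_1}^{-1}v_e)$. Then $Y_i=\psi'(z_i,g)$, where $\psi'((r,s,t),g)$ is $\psi(rgs,rgt)$. Hence
\[
\Big|\frac1n\sum_i\eta_iY_i\Big|\leq R_\eta(\bar z):=\sup_{h\in G}\frac1n\Big|\sum_i\eta_i\,\psi'(z_i,h)\Big|,
\]
and $R_\eta$ is a definable function with finitely many values. The tuple $\bar z$ is a function of $(D_A,D_C)$, so by Proposition \ref{indep} its law does not depend on $\eta$. We may therefore average over $\eta$ before integrating. Fact \ref{gs}(iv) for $\psi'$ gives $|\alpha-\beta|/2\leq\delta_n$ for every $n$.
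\end{proof}

\begin{thm}\label{idem}
Let $\mu$ be a generically stable measure on $G$, and $H=\Stab(\mu)$. Then $\mu$ is idempotent iff it concentrates on $H$. In that case $\mu$ is the unique left $H$-invariant measure concentrating on $H$, and it is also right $H$-invariant.
\end{thm}
\begin{proof}
If $\mu$ concentrates on $H$, then $(\mu*\mu)(X)=\int\mu(g^{-1}X)\,d\mu(g)=\mu(X)$.

Conversely, let $\mu$ be idempotent. Given $\varphi$ and $\eps$, take $\theta(x_1,\dots,x_n)$ from Fact \ref{gs}(ii). Let $(g,x_1,\dots,x_n)$ have law $\mu^{(n+1)}$. By Lemma \ref{trans} and Fact \ref{gs}(iii), replacing one coordinate $x_i$ by $gx_i$ preserves this law. So $g\bar x$ has law $\mu^{(n)}$, and with probability greater than $1-2\eps$ both $\theta(\bar x)$ and $\theta(g\bar x)$ hold. On this event $e_\varphi(g)\leq2\eps$ by \eqref{two}. It follows that $\int e_\varphi\,d\mu=0$ for all $\varphi$. By compactness, $\mu$ concentrates on $H$. It is right $H$-invariant because it is invariant under inversion.

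Finally, let $\lambda$ be left $H$-invariant and concentrate on $H$, and let $X\subseteq G$ be definable. As $\mu^{(n)}$ concentrates on $H^n$, Fact \ref{gs}(ii) gives an $\eps$-approximation $a_1,\dots,a_n\in H$ of $\mu$ for the formula $xz\in X$. For $b\in H$, the average of $1_X(a_ib)$ is then within $\eps$ of $\mu(Xb^{-1})=\mu(X)$. Integrating over $b$ with respect to $\lambda$ gives $|\lambda(X)-\mu(X)|\leq\eps$.
\end{proof}

If a left $H$-invariant measure concentrates on a type-definable group $H$, its stabilizer is exactly $H$. So Theorem B follows from Theorem \ref{idem}.

\subsection{Lifting the Ellis group}

In this section $E$ is the Ellis group of a subgroup $\Gamma\leq G(M)$, and $N\succ M$ is $|M|^+$-saturated. Fix a linear order on $E$. Order $(0,1)\times E$ lexicographically, and add a least element $0$. Give $0$ the label $u$, and $(t,l)$ the label $l$. Fix a path over $N$ with these labels and with $v_0=1$. Then $v_{t,l}$ realizes $l|N$.

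For each $l$, the sequence $(v_{t,l})_{t\in(0,1)}$ is indiscernible. By NIP the global types
\[
z_{t,l}=\lim_{s\downarrow t}\tp(v_{s,l}/\M)
\]
exist, and $z_{t,l}$ extends $l|N$.

\begin{pro}\label{lift}
For every $k\in E$ there is $y_k\in G$ such that $y_k\,z_{t,l}=z_{t,kl}$ for all $t$ and $l$.
\end{pro}
\begin{proof}
Let $A$ be the set of indices $(s,l)$ with $s$ rational, and $C$ the set of the remaining indices, including $0$. Multiply the labels on $A$ on the left by $k$, and let $(v'_j)$ be a path over $N$ for the new labels, with $v'_0=1$. By Proposition \ref{labels}, after applying an automorphism over $N$ we may assume that the two paths have the same $D_A$ and the same $D_C$. Then $v'_j=v_j$ for $j\in C$, and there is $y_k$ with $v'_j=y_kv_j$ for $j\in A$.

Fix $l$. For each $s\in(0,1)$, the new path has one vertex at time $s$ with label $kl$. It is $y_kv_{s,l}$ if $s$ is rational, and $v_{s,kl}$ otherwise. These vertices form an indiscernible sequence. Its limit type as $s\downarrow t$ is $y_kz_{t,l}$ when computed along the rationals, and $z_{t,kl}$ when computed along the irrationals.
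\end{proof}

Let $\Lambda$ be the group generated by the $y_k$. It permutes the types $z_{t,l}$ through an epimorphism $\rho:\Lambda\to E$ with $\rho(y_k)=k$. To obtain a type-definable group, we need to show that this action is continuous in measure. This requires some regularity of path types as functions of the labels.

For a bounded function $\Phi$ on $E^n$, let
\[
\EE\Phi=\int^*d\kappa_1\cdots\int^*d\kappa_n\ \Phi(\kappa_1,\dots,\kappa_n)
\]
be its iterated upper Haar integral, with $\kappa_n$ integrated first. The functional $\EE$ is monotone and sublinear, and fixes constants. It is unchanged when a coordinate is multiplied on the left by a constant. For a formula $\theta(x_1,\dots,x_n)$ over $N$, let $F_\theta(\kappa)$ be the truth value of $\theta(v_1,\dots,v_n)$ on a path over $N$ with $v_0=1$ and labels $u,\kappa_1,\dots,\kappa_n$.

\begin{lem}\label{cont}
For all $\theta$ and $\eps>0$ there is a continuous function $\Psi$ on $E^n$ with $\EE|F_\theta-\Psi|<\eps$.
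\end{lem}
\begin{proof}
By left invariance of Haar measure, we may use $l_i=\kappa_{i-1}^{-1}\kappa_i$ as coordinates, where $\kappa_0=u$. Regard $\theta$ as a formula in the increments, so that $F_\theta$ is the truth value of $\theta\in l_1\otimes\dots\otimes l_n$. We induct on $n$, the case $n=0$ being trivial.

Let $S$ be the compact space of global types in $G^{n-1}$ which are finitely satisfiable in $M$. For $r\in S$ and $l\in E$, let $f_r(l)$ be the truth value of $\theta(\bar x,y)\in r\otimes l$. We claim that $r\mapsto f_r$ is a continuous map $S\to L^1(E)$.

By Fact \ref{tau}, there is a regular Borel probability measure $m$ on $\cl(E)$ whose image under $\pi$ is Haar measure. For $p\in\cl(E)$, the value $f_r(\pi(p))$ is the truth value of
\[
\theta(\bar x,x'y)\in(r\otimes u)\otimes p .
\]
So $f_r\circ\pi$ is Borel by Fact \ref{borel}. By inner regularity of $m$ and continuity of $\pi$, the function $f_r$ is Haar measurable. For each definable set $X$, Fact \ref{borel} applied to $\theta(\bar x,x'y)\sd X(y)$ shows that $\|f_r\circ\pi-1_X\|_{L^1(m)}$ is continuous in $r$. As definable sets are dense in the measure algebra of $m$, the claim follows.

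Hence there are $N$-formulas $\theta_1,\dots,\theta_s$ partitioning $S$, and continuous functions $\Psi_j:E\to[0,1]$, such that $\|f_r-\Psi_j\|_1<\eps/2$ whenever $\theta_j\in r$. Then
\[
\EE\Big|F_\theta-\sum_jF_{\theta_j}(l_1,\dots,l_{n-1})\,\Psi_j(l_n)\Big|\leq\eps/2 .
\]
Now apply the induction hypothesis to each $\theta_j$, with $\eps/2s$.
\end{proof}

\begin{lem}\label{omega}
There are conjugation-invariant neighbourhoods $O_{\varphi,n}$ of $u$ in $E$ with the following property. Given finitely many triples $(\varphi,n,k)$ with $k\in O_{\varphi,n}$, there is a finitely supported probability measure $\omega$ on $E$ such that for each of these triples, each $t\in(0,1)$, and each instance $X$ of $\varphi$,
\[
\omega\{l:\ X\text{ belongs to exactly one of } z_{t,l}\text{ and }z_{t,kl}\}\leq\frac{\vc(\varphi)+1}{n}.
\]
\end{lem}
\begin{proof}
Fix $\varphi$ and $n$. For $\kappa\in E^n$, let $\Pat(\kappa)$ be the family of subsets of $\{1,\dots,n\}$ cut out by instances of $\varphi$ on the vertices $v_1,\dots,v_n$ of a path with labels $u,\kappa_1,\dots,\kappa_n$. Whether a given subset belongs to $\Pat(\kappa)$ is expressed by a formula in the vertices. For $\eta\subseteq\{1,\dots,n\}$, obtain $\kappa^{k,\eta}$ from $\kappa$ by replacing $\kappa_i$ with $k\kappa_i$ for $i\in\eta$. Call $\kappa$ \emph{$k$-good} if $\Pat(\kappa^{k,\eta})=\Pat(\kappa)$ for all $\eta$.

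Let $\Psi$ be as in Lemma \ref{cont}. By the invariance of $\EE$,
\[
\EE|F_\theta(\kappa^{k,\eta})-F_\theta(\kappa)|\leq2\eps+\sup_\kappa|\Psi(\kappa^{k,\eta})-\Psi(\kappa)| .
\]
Only finitely many $\theta$ and $\eta$ are relevant, and $\Psi$ is uniformly continuous. So there is a neighbourhood $O_{\varphi,n}$ of $u$ such that for $k\in O_{\varphi,n}$, the indicator of the set of $\kappa$ which are not $k$-good has $\EE\leq1/n$. As $E$ is compact, we can take $O_{\varphi,n}$ conjugation-invariant.

Suppose that $\kappa$ is $k$-good, and fix $t$ and $X$. Let $W$ be the set of $i$ such that $X$ belongs to exactly one of $z_{t,\kappa_i}$ and $z_{t,k\kappa_i}$. We claim that $|W|\leq\vc(\varphi)$. Choose $t<t_1<\dots<t_n$ so close to $t$ that
\[
v_{t_i,l}\in X\iff X\in z_{t,l}\qquad(l\in\{\kappa_i,k\kappa_i\}).
\]
For each $\eta$, the vertices at times $t_1,\dots,t_n$ with labels $\kappa^{k,\eta}$ form a path together with $v_0$. So $X$ cuts out on them a member of $\Pat(\kappa^{k,\eta})=\Pat(\kappa)$. As $\eta$ varies, these members have every possible trace on $W$. Thus $\Pat(\kappa)$ shatters $W$, which proves the claim.

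Now take finitely many triples, and a common multiple $n_0$ of their numbers $n$. For each triple, cut $\kappa\in E^{n_0}$ into consecutive segments of length $n$, and consider the events that a given segment is not $k$-good. Each has $\EE\leq1/n$. By the Hahn--Banach theorem there is a finitely additive probability measure on all subsets of $E^{n_0}$ which is dominated by $\EE$. On the finite algebra generated by our events, it agrees with a finitely supported probability measure. Choose $\kappa$ according to the latter and $i\leq n_0$ uniformly, and let $\omega$ be the law of $\kappa_i$. The good segments contribute at most $\vc(\varphi)/n$ to the measure in the statement, and the others at most $1/n$.
\end{proof}

\begin{pro}\label{nu}
There is a generically stable measure $\nu$ on $G$ such that:
\begin{enumerate}
\item[(i)] every $y_k$ lies in $\Stab(\nu)$, and $k\mapsto y_k\St(\nu)$ is an embedding of the topological group $E$ in $\Stab(\nu)/\St(\nu)$;
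\item[(ii)] $\nu(Z)=0$ for every $N$-definable set $Z$ which belongs to no element of $E$.
\end{enumerate}
\end{pro}
\begin{proof}
Let $N_1$ be a small model containing $N$, the path and $\Lambda$. For $l\in E$, let $\nu_l(X)$ be the Lebesgue measure of $\{t:X\in z_{t,l}\}$. By NIP this set is a union of intervals, whose number is bounded in terms of the formula defining $X$. So the vertices $v_{t,l}$ at equally spaced times give approximations of $\nu_l$, and $\nu_l$ is generically stable over $N_1$.

For each finite set of triples as in Lemma \ref{omega}, form the measure $\sum_l\omega(l)\nu_l$. Apply Lemma \ref{limit} to these measures, with an ultrafilter along which the finite sets eventually contain any given triple. We obtain a generically stable measure $\nu'$ with two properties:
\begin{enumerate}
\item[(a)] if $y\in\Lambda$ and $\rho(y)\in O_{\varphi,n}$, then $\nu'(y^{-1}X\sd X)\leq(\vc(\varphi)+1)/n$ for every instance $X$ of $\varphi$;
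\item[(b)] $\nu'(Z)=0$ for every $N_1$-definable set $Z$ which belongs to no $z_{t,l}$.
\end{enumerate}
By (a), the measure $y\nu'$ depends only on $\rho(y)$ for $y\in\Lambda$. Moreover $k\mapsto(y_k\nu')(X)$ is continuous, uniformly over the instances $X$ of each $\varphi$. Put
\[
\nu=\int_E y_k\nu'\,dk .
\]
On the instances of each $\varphi$, this is a uniform limit of finite convex combinations of translates of $\nu'$. So $\nu$ is generically stable, and it is $\Lambda$-invariant. It satisfies (a), since $O_{\varphi,n}$ is conjugation-invariant and instances are closed under translation. It satisfies (b), since $\Lambda$ permutes the $z_{t,l}$. In particular (ii) holds.

By (a), $\ker\rho\leq\St(\nu)$. So the map in (i) is a homomorphism, and it is continuous by (a) and Lemma \ref{stab}. As $E$ is compact, it remains to prove injectivity.

Let $k\neq u$. Cover $E$ by open sets $O$ with $kO\cap O=\emptyset$. By Fact \ref{tau}, their preimages under $\pi$ form an open cover of $\cl(E)$. Refine it by finitely many $N$-definable sets $X_1,\dots,X_s$. Then every $l\in E$ contains some $X_i$, and no $X_i$ belongs to both $l$ and $kl$. So no $z_{t,l}$ contains $X_i\cap y_k^{-1}X_i$. By (b), $\nu(X_i\cap y_k^{-1}X_i)=0$ for all $i$, while $\nu(X_i)>0$ for some $i$. Hence $y_k\notin\St(\nu)$.
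\end{proof}

\subsection{Borel subgroups}

Proposition \ref{nu} realizes the Ellis group inside the stabilizer of a generically stable measure. We now pass to definably amenable groups, first with Skolem functions and then in general.

\begin{lem}\label{skolem}
Suppose that $\T$ has definable Skolem functions. Let $\nu$ be a generically stable measure on $G$, and $B$ a type-definable group with $\St(\nu)\leq B\leq\Stab(\nu)$. Then $B$ is definably amenable and $B^{00}=\St(\nu)$.
\end{lem}
\begin{proof}
Put $P=\Stab(\nu)$. Given $\varphi$ and $\eps$, take $\theta(x_1,\dots,x_n)$ from Fact \ref{gs}(ii). Let $s$ be a definable function $G^n\to G$ such that $\theta(s(\bar d)\,\bar d)$ holds whenever $\theta(g\bar d)$ holds for some $g\in G$. Define
\[
h(\bar x)=x_1\cdot s(x_1^{-1}\bar x)^{-1}.
\]
Then $h(y\bar x)=yh(\bar x)$ for all $y\in G$. If $\theta(\bar x)$ holds, so does $\theta(h(\bar x)^{-1}\bar x)$, and hence $e_\varphi(h(\bar x))\leq2\eps$ by \eqref{two}.

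The measure $\nu^{(n)}$ is invariant under the diagonal action of $P$. For $y\in\St(\nu)$ and definable $Z\subseteq G^n$ we even have $\nu^{(n)}(y^{-1}Z\sd Z)=0$, as one sees by moving one coordinate at a time. The image of $\nu^{(n)}$ under $h$ inherits both properties. Let $\lambda$ be an accumulation point of these images as $\varphi$ grows and $\eps\to0$. Then $\lambda$ concentrates on $P$ and is left $P$-invariant, and $\lambda(y^{-1}X\sd X)=0$ for all $y\in\St(\nu)$ and definable $X$.

A type in the support of $\lambda$ is fixed by $\St(\nu)$ and determines a coset of $P^{00}$ in $P$. So $\St(\nu)\leq P^{00}$, and equality holds by Lemma \ref{stab}. As $B$ has bounded index in $P$, we get $B^{00}=P^{00}=\St(\nu)$.

Let $Q=P/P^{00}$ and $L=B/P^{00}$, and let $O$ be a closed neighbourhood of the identity in $Q$. Choose a finite partition of unity $(\psi_j)$ on $L\backslash Q$ and elements $g_j\in P$ such that $\psi_j$ is supported in $LOg_j$. We regard $\psi_j$ as a continuous function on the space of global types in $P$. The sum of the right translates $(\psi_j\lambda)g_j^{-1}$ is a left $B$-invariant Keisler measure, and it concentrates on the preimage of $LO$. An accumulation point of these measures as $O$ shrinks is left $B$-invariant and concentrates on $B$.
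\end{proof}

\begin{lem}\label{descent}
Let $P\leq G$ be type-definable, and $\chi:P\to L$ a continuous epimorphism onto a compact group. Then there is a type-definable, definably amenable subgroup $B\leq P$ with $\chi(B)=L$.
\end{lem}
\begin{proof}
Choose a small model $M$ over which $P$ is type-definable, and such that $\Gamma=P\cap G(M)$ maps onto $L$. The elements of $S_\Gamma$ concentrate on $P$, and $\chi$ induces a semigroup epimorphism $S_\Gamma\to L$. It maps the Ellis group $E$ of $\Gamma$ onto $L$, since $u*g*u\in E$ for $g\in\Gamma$ and $\chi(u)=1$.

Apply Section 2.3 to $\Gamma$. The measure $\nu$ concentrates on $P$ by Proposition \ref{nu}(ii). Since $y_kz_{t,u}=z_{t,k}$, we have $y_k\in P$ and $\chi(y_k)=\chi(k)$. Thus the type-definable group $P\cap\Stab(\nu)$ maps onto $L$.

Repeating this, we obtain type-definable groups $P=P_0\geq P_1\geq\cdots$, all mapping onto $L$, and measures $\nu_n$ such that $\nu_n$ concentrates on $P_n$ and is left $P_{n+1}$-invariant. Let $B=\bigcap_nP_n$. By compactness $\chi(B)=L$. Any accumulation point of $(\nu_n)$ is left $B$-invariant and concentrates on every $P_n$, hence on $B$.
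\end{proof}

We can now prove Theorem A.

\begin{thm}\label{main}
Let $E$ be the Ellis group of $S_G(M^\ext)$. There are a type-definable, definably amenable subgroup $B$ of $G$ and a continuous epimorphism $\chi:B\to E$ such that the type $\chi(y)$ concentrates on $yG^{00}$ for all $y\in B$. If $\T$ has definable Skolem functions, we can also arrange that $\ker\chi=B^{00}$.
\end{thm}
\begin{proof}
Apply Section 2.3 to $\Gamma=G(M)$. The image of $E$ in $\Stab(\nu)/\St(\nu)$ is compact, so its preimage
\[
P=\bigcup_{k\in E}y_k\St(\nu)
\]
is a type-definable group. By Proposition \ref{nu}(i), sending $y_k\St(\nu)$ to $k$ defines a continuous epimorphism $\chi:P\to E$ with kernel $\St(\nu)$.

The group $\St(\nu)$ fixes a global type by Lemma \ref{stab}, so it is contained in $G^{00}$. The idempotent $u$ concentrates on $G^{00}$, and $y_kz_{t,u}=z_{t,k}$. So $k$ concentrates on $y_kG^{00}$. Hence $\chi(y)$ concentrates on $yG^{00}$ for all $y\in P$.

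If $\T$ has definable Skolem functions, take $B=P$ and apply Lemma \ref{skolem}. In general, take the subgroup $B\leq P$ given by Lemma \ref{descent}.
\end{proof}

Since $E$ maps onto $G/G^{00}$, it follows that $G=B\,G^{00}$.

\begin{Example}
\upshape
The theory of $\Q$, its subanalytic expansion, and every $o$-minimal expansion of a real closed field have NIP and definable Skolem functions. So for any group definable in a model of one of these theories, with arbitrary parameters, the Ellis group has the form $B/B^{00}$ with $B$ type-definable and definably amenable. The proof makes no use of roots, valuations or dimension.

Applied to a type, Theorem \ref{idem} says that a generically stable type $p$ with $p*p=p$ is the unique invariant type of a type-definable group $H=H^{00}$. Generic stability cannot be weakened to definability. In the additive group of a real closed field, the definable type $0^+$ is idempotent and has trivial stabilizer.
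\end{Example}

\end{document}
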